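\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathfrak{D}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptq}{p\times q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}{\operatorname{col}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
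\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The index of linear fractional transformations]
{On the index of linear fractional transformations based on generalized $J$-inner matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear fractional transformation $T_W$ based on a generalized $J$-inner matrix function $W$ with $\kappa_1$ negative squares sends a generalized Schur function $\eps$ of index $\kappa_2$ to one of index at most $\kappa_1+\kappa_2$. Derkach and Dym characterized the functions of index exactly $\kappa_1+\kappa_2$ in the range of $T_W$ and, under two further hypotheses, the parameters that produce them. Here the whole range is characterized, and the index of $T_W[\eps]$ is computed for all $W$ and $\eps$ from local multiplicities in the closed disc. Sharp upper and lower bounds for the index are then found for each individual $W$.
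\end{abstract}

\maketitle

\section{Introduction}

Let $p,q\ge1$, $m=p+q$ and $J=\diag(I_p,-I_q)$, let $\DD$ be the open unit disc, and put $\rho_\om(\lam)=1-\lam\bar\om$. With an $m\times m$ mvf (matrix valued function) $W$ and a $\ptq$ mvf $s$, both meromorphic in $\DD$, one associates the kernels
\[
\mathsf K^W_\om(\lam)=\frac{J-W(\lam)JW(\om)^*}{\rho_\om(\lam)},\qquad
\mathsf\Lambda^s_\om(\lam)=\frac{I_p-s(\lam)s(\om)^*}{\rho_\om(\lam)}.
\]
The class $\cU_\kappa(J)$ of \emph{generalized $J$-inner} mvf's consists of those $W$ for which $\mathsf K^W$ has $\kappa$ negative squares and $WJW^*=J$ a.e.\ on the unit circle $\TT$. The \emph{generalized Schur class} $\cS_\kappa^{\ptq}$ consists of those $s$ for which $\mathsf\Lambda^s$ has $\kappa$ negative squares; we call $\kappa=\kappa(s)$ the \emph{index} of $s$. The Pontryagin spaces with these reproducing kernels are denoted by $\cK(W)$ and $\cK(s)$. Both classes are conformally invariant, so the half plane needs no separate treatment.

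We write $\sigma$ for normalized Lebesgue measure on $\TT$, $\langle\cdot,\cdot\rangle_{st}$ for the inner product of $L_2(\sigma)$, and $f^\#(\lam)=f(1/\bar\lam)^*$. For a Hermitian form, or a space that carries one, $\nu_-$, $\nu_+$ and $\nu_\le$ denote the suprema of the dimensions of the negative, positive and nonpositive subspaces.

By a theorem of Kre\u{\i}n and Langer \cite{KL72}, each $s\in\cS_\kappa^{\ptq}$ has coprime factorizations
\begin{equation}\label{KL}
s=b_\ell^{-1}s_\ell=s_rb_r^{-1},
\end{equation}
in which $s_\ell,s_r\in\cS_0^{\ptq}$ and $b_\ell,b_r$ are Blaschke--Potapov products of degree $\kappa$. If $W=[w_{ij}]_{i,j=1}^2\in\cU_{\kappa_1}(J)$ and $\eps\in\cS_{\kappa_2}^{\ptq}$, then $\det(w_{21}\eps+w_{22})\not\equiv0$, and
\[
T_W[\eps]=(w_{11}\eps+w_{12})(w_{21}\eps+w_{22})^{-1}
\]
is a generalized Schur function with
\begin{equation}\label{basic}
\kappa(T_W[\eps])\le\kappa_1+\kappa_2;
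\end{equation}
see \cite[Lemma 3.4]{DD09}. The two main theorems of Derkach and Dym \cite{DD09} concern the case of equality in \eqref{basic}. In this paper we obtain, for arbitrary $W\in\cU_{\kappa_1}(J)$:
\begin{enumerate}
\item a characterization of all of $T_W[\cS_{\kappa_2}^{\ptq}]$;
\item an exact formula for $\kappa(T_W[\eps])$, valid for every parameter $\eps$;
\item the largest and the smallest value of $\kappa(T_W[\eps])$ over parameters of bounded index.
\end{enumerate}

For $s$ as in \eqref{KL}, let $\cH(b_r)=H_2^q\ominus b_rH_2^q$ and $\cH_*(b_\ell)=(H_2^p)^\perp\ominus b_\ell^*(H_2^p)^\perp$, and let $P_-$ be the orthogonal projection onto $(H_2^p)^\perp$. The map $X_r:h\mapsto P_-sh$ is a bijection of $\cH(b_r)$ onto $\cH_*(b_\ell)$ \cite[Lemma 2.3]{DD09}. Put
\[
\Gamma_r=X_r^{-1}P_{\cH_*(b_\ell)},\qquad
\Gamma=\begin{bmatrix}0&\Gamma_r^*\\ \Gamma_r&0\end{bmatrix},\qquad
\Delta_s=\begin{bmatrix}I_p&-s\\-s^*&I_q\end{bmatrix}\ \text{ a.e.\ on }\TT.
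\]

\begin{thm}\label{thmA}
Let $W\in\cU_{\kappa_1}(J)$ and let $s\in\cS_\kappa^{\ptq}$, where $\kappa$ is arbitrary. Let $\cL_s$ be the linear space of those $f\in\cK(W)$ whose boundary values satisfy
\[
\begin{bmatrix}b_\ell&-s_\ell\end{bmatrix}f\in H_2^p,\qquad
\begin{bmatrix}-s_r^*&b_r^*\end{bmatrix}f\in(H_2^q)^\perp,\qquad
f^*\Delta_sf\in L_1,
\]
and for $f\in\cL_s$ let
\[
Q_s(f)=\langle f,f\rangle_{\cK(W)}-\int_\TT f^*\Delta_sf\,d\sigma
-\langle\Gamma\Delta_sf,\Delta_sf\rangle_{st}.
\]
Then $s\in T_W[\cS_{\kappa_2}^{\ptq}]$ if and only if
\begin{equation}\label{eqA}
\codim\cL_s+\nu_-(Q_s)=\kappa_1+\kappa_2-\kappa.
\end{equation}
\end{thm}

If $\kappa=\kappa_1+\kappa_2$, then \eqref{eqA} says that $\cL_s=\cK(W)$ and $Q_s\ge0$. This is Theorem 1.1 of \cite{DD09}, whose definite case is due to Dym \cite{D03}. Our proof rests on the indefinite de Branges--Rovnyak space constructed in \cite{DD09} and on an index identity for multipliers that need not be everywhere defined.

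To state the second result, let $\eps=\eps_r\theta_r^{-1}$ be the right Kre\u{\i}n--Langer factorization of $\eps$, and put
\begin{equation}\label{YF}
Y=W\begin{bmatrix}\eps_r\\ \theta_r\end{bmatrix},\qquad
F=I_q-s_{21}\eps,\qquad\text{where } s_{21}=-w_{22}^{-1}w_{21}.
\end{equation}
Let $M_\pi$ and $M_\zeta$ denote pole and zero multiplicities (see Subsection \ref{mult}), and set
\begin{equation}\label{dint}
\delta_\alpha=M_\pi(W,\alpha)-M_\pi(Y,\alpha)+M_\zeta(Y,\alpha)\qquad(\alpha\in\DD).
\end{equation}
For $t\in\TT$ let $\cR_t$ be the space of finite sums $x(\lam)=\sum_{j\ge1}(\lam-t)^{-j}u_j$, $u_j\in\CC^q$, for which the nonnegative function $x^*(F+F^*)x$ is integrable on $\TT$. On this space define
\begin{equation}\label{qt}
\gq_t(x)=\int_\TT x^*(F+F^*)x\,d\sigma-2\re\int_\TT(x^\#Fx)(r\mu)\,d\sigma(\mu),
\end{equation}
where $r<1$ is so large that the poles of $F$ lie in $|\lam|<r$. By Cauchy's theorem the choice of $r$ is immaterial. Set
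\begin{equation}\label{dbd}
\delta_t=\nu_\le(\gq_t)\qquad(t\in\TT).
\end{equation}
The space $\cR_t$ turns out to be finite dimensional, so $\delta_t$ is the number of nonpositive eigenvalues of a Hermitian matrix.

\begin{thm}\label{thmB}
Let $W\in\cU_{\kappa_1}(J)$ and $\eps\in\cS_{\kappa_2}^{\ptq}$. The numbers \eqref{dint} and \eqref{dbd} are nonnegative integers, only finitely many of them are nonzero, and
\begin{equation}\label{eqB}
\kappa(T_W[\eps])=\kappa_1+\kappa_2-\sum_{\alpha\in\DD}\delta_\alpha-\sum_{t\in\TT}\delta_t.
\end{equation}
Moreover, $T_W[\eps]\in\cS_{\kappa_1+\kappa_2}^{\ptq}$ if and only if:
\begin{enumerate}
\item[\rm(1)] $M_\zeta(Y,\alpha)=0$ and $M_\pi(Y,\alpha)=M_\pi(W,\alpha)$ for every $\alpha\in\DD$;
\item[\rm(2)] for every $t\in\TT$ and every nonzero $u\in\CC^q$ the limit
\begin{equation}\label{CJ}
\lim_{\tau\uparrow1}\frac{\re u^*F(\tau t)u}{1-\tau},
\end{equation}
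which always exists in $(-\infty,+\infty]$, is strictly positive.
\end{enumerate}
\end{thm}

Theorem 1.2 of \cite{DD09} is a criterion for equality in \eqref{basic} under the hypotheses
\begin{equation}\label{hyp}
\kappa(s_{21})=\kappa_1\qquad\text{and}\qquad F^{-1}|_\TT\in L_1^{q\times q}.
\end{equation}
The first of these defines the subclass $\cU^\circ_{\kappa_1}(J)$, which is also the setting of the later work on interpolation in \cite{DD10}, \cite{DD14} and \cite{DS}. Theorem \ref{thmB} needs neither hypothesis, and Example \ref{ex1} shows that condition (2) cannot be omitted. For $p=q=1$ and rational $W$, the loss of negative squares was studied by Bolotnikov \cite{Bol} for interior interpolation nodes, and was counted by Bolotnikov and Kheifets \cite{BK} for simple boundary nodes. Condition (2) is a matrix counterpart of the angular derivative conditions of \cite{BK}. A criterion for maximal index in terms of unitary extensions is given in \cite{Bai}.

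For the third result, let $e_1(\alpha)\le\dots\le e_m(\alpha)$ be the local Smith--McMillan exponents of $W$ at $\alpha\in\DD$, write $e^\pm=\max(\pm e,0)$, and put
\[
\delta(W)=\sum_{\alpha\in\DD}\Big(\sum_{j\le q}e_j(\alpha)^++\sum_{j>q}e_j(\alpha)^-\Big).
\]
Let $\cX(W)=W^{-1}\cK(W)$, with the inner product $[x,y]=\langle Wx,Wy\rangle_{\cK(W)}$. A finite dimensional subspace of $\cX(W)$ will be called \emph{resolvent invariant} if it is invariant under
\[
(R_\alpha x)(\lam)=\frac{x(\lam)-x(\alpha)}{\lam-\alpha}
\]
for one, or equivalently for every, point $\alpha\in\DD$ at which $W^{\pm1}$ are holomorphic.

\begin{thm}\label{thmC}
Let $W\in\cU_{\kappa_1}(J)$ and let $k\ge0$ be an integer. Then
\begin{align}
\max_{\kappa(\eps)\le k}\kappa(T_W[\eps])&=\kappa_1+k-\delta(W),\label{max}\\
\min_{\kappa(\eps)\le k}\kappa(T_W[\eps])&=\kappa_1-\max_X\nu_\le(X),\label{min}
\end{align}
where $X$ runs over the finite dimensional resolvent invariant subspaces of $\cX(W)$ with $\nu_+(X)\le k$. Both extremes are attained at rational parameters.
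\end{thm}

In particular, we obtain a necessary and sufficient condition for the inclusion $T_W[\cS_0^{\ptq}]\subseteq\cS_{\kappa_1}^{\ptq}$ (Corollary \ref{cor}). Sufficient conditions for the related absence of excluded parameters in specific interpolation problems appear in \cite{AmD} and \cite{DD10}.

Section \ref{S2} contains background material and three lemmas. Theorem \ref{thmA} is proved in Section \ref{S3}. In Section \ref{S4} we establish an argument principle with boundary terms and deduce Theorem \ref{thmB}. Section \ref{S5} is devoted to Theorem \ref{thmC}.

\section{Preliminaries}\label{S2}

Identities between meromorphic functions or kernels are understood off a discrete set. Deleting such a set changes neither the number of negative squares of a kernel nor its reproducing kernel space.

\subsection{Pole and zero multiplicities}\label{mult}

A mvf $G$ of generic rank $l$ that is meromorphic near $\alpha$ has a local Smith--McMillan form (see, e.g., \cite{BGR})
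\begin{equation}\label{SM}
G=U\begin{bmatrix}\diag\big((\lam-\alpha)^{e_1},\dots,(\lam-\alpha)^{e_l}\big)&0\\0&0\end{bmatrix}V,
\qquad e_1\le\dots\le e_l,
\end{equation}
where $U$ and $V$ are holomorphic and invertible at $\alpha$. One sets $M_\pi(G,\alpha)=\sum e_j^-$ and $M_\zeta(G,\alpha)=\sum e_j^+$. The following facts are consequences of \eqref{SM} and the Cauchy--Binet formula.

The number $M_\pi(G,\alpha)$ is the largest order of a pole at $\alpha$ among the minors of $G$. Hence it does not increase when $G$ is multiplied by a holomorphic factor. If $G$ has full column rank generically, then
\[
o_\alpha(G):=M_\zeta(G,\alpha)-M_\pi(G,\alpha)
\]
is the least order of vanishing at $\alpha$ among the maximal minors of $G$. Consequently,
\begin{equation}\label{ord}
o_\alpha(GH)=o_\alpha(G)+o_\alpha(H),\qquad
o_\alpha\big(\col(A,I)\big)=-M_\pi(A,\alpha)
\end{equation}
for square meromorphic $H$ with $\det H\not\equiv0$ and for every meromorphic $A$. If such an $H$ is holomorphic at $\alpha$, then the vector principal parts $x$ at $\alpha$ for which $Hx$ is holomorphic at $\alpha$ form a space of dimension $o_\alpha(H)$.

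For a generalized Schur function $s=s_rb_r^{-1}$ as in \eqref{KL} one has \cite{KL72}
\begin{equation}\label{poles}
\kappa(s)=\sum_{\alpha\in\DD}M_\pi(s,\alpha),\qquad M_\pi(s,\alpha)=o_\alpha(b_r).
\end{equation}

\subsection{Pontryagin spaces}

Let $\cK$ be a Pontryagin space of negative index $\kappa$. We use three standard facts; see \cite{AI} and \cite{IKL}.
\begin{enumerate}
\item[(P1)] $\nu_-(\cN)+\nu_\le(\cN^\perp)=\kappa$ for every linear subspace $\cN$ of $\cK$.
\item[(P2)] If $\cO$ is a closed subspace, then $\cO_0=\cO\cap\cO^\perp$ is finite dimensional and $\cO/\cO_0$ is a Pontryagin space.
\item[(P3)] Every bounded operator $R$ on $\cK$ with $\langle Rx,Rx\rangle\le\langle x,x\rangle$ for all $x$ has an invariant nonpositive subspace of dimension $\kappa$.
\end{enumerate}
To see (P1), split off a maximal negative subspace of $\cN$. This reduces the claim to nonnegative $\cN$. Such an $\cN$ lies in a maximal nonnegative subspace, whose orthogonal companion is maximal nonpositive.

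For an everywhere defined operator the next lemma reduces to the familiar relation between the negative indices of $I-T^*T$ and $I-TT^*$; cf.\ \cite[Section 1.3]{ADRS}.

\begin{lem}\label{index}
Let $\cK_1$ and $\cK$ be Pontryagin spaces of negative indices $\kappa_1$ and $\kappa$. Let $\cN$ be a linear space of pairs $(h,g)\in\cK_1\times\cK$ whose second components are dense in $\cK$, and let $n$ be the negative index of the form $\langle g,g\rangle-\langle h,h\rangle$ on $\cN$. Let $\cL$ be the set of $f\in\cK_1$ for which there is a (necessarily unique) vector $Tf\in\cK$ with
\begin{equation}\label{adj}
\langle f,h\rangle=\langle Tf,g\rangle\quad\text{for all }(h,g)\in\cN,
\end{equation}
and put $Q(f)=\langle f,f\rangle-\langle Tf,Tf\rangle$ for $f\in\cL$. Then
\[
n+\kappa_1=\kappa+\codim\cL+\nu_-(Q),
\]
where both sides may be infinite.
\end{lem}

\begin{proof}
We may assume that $\cN$ is closed. Fix Hilbert norms that come from fundamental decompositions.

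Suppose first that $n<\infty$. The form $\|g\|^2-\|h\|^2$ differs from the given one by a form of finite rank. By the spectral theorem it is therefore nonnegative on a subspace $\cN_0$ of finite codimension in $\cN$. Thus there is a bounded operator $A:\cK\to\cK_1$ with $h=Ag$ on $\cN_0$. The equality $\langle f,h\rangle=\langle A^*f,g\rangle$ holds on $\cN_0$ for every $f$, and it holds on $\cN$ if $f$ satisfies finitely many linear conditions. Hence $\codim\cL<\infty$.

It remains to prove the formula when $c=\codim\cL<\infty$. The operator $T$ is closed, so $\cL$ is the range of a bounded operator, namely the projection of the graph of $T$. Having finite codimension, $\cL$ is closed, and so $T$ is bounded. Extend $T$ boundedly to $\cK_1$, and extend $Q$ accordingly. Choose a bounded surjection $C:\cK_1\to\CC^c$ with kernel $\cL$. Taking annihilators in \eqref{adj} gives
\[
\cN=\{(T^*g+C^*\xi,\ g):\ g\in\cK,\ \xi\in\CC^c\}.
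\]
Write $h=T^*g+C^*\xi$. On $\cK_1\times\cK\times\CC^c$ consider the form
\begin{align*}
\Phi(f,g,\xi)&=\langle f,f\rangle+\langle g,g\rangle-2\re\langle f,h\rangle\\
&=\langle f-h,f-h\rangle+\big(\langle g,g\rangle-\langle h,h\rangle\big)\\
&=\langle g-Tf,g-Tf\rangle+Q(f)-2\re\xi^*Cf.
\end{align*}
The second line shows that $\nu_-(\Phi)=\kappa_1+n$. In the third line write $f=f_0+B\eta$, where $f_0\in\cL$, $\eta\in\CC^c$ and $CB=I_c$. Then $Q(f)=Q(f_0)+2\re\zeta^*\eta$, with $\zeta\in\CC^c$ depending linearly on $(f_0,\eta)$. In the variables $g'=g-Tf$, $f_0$, $\eta$ and $\xi'=\xi-\zeta$,
\[
\Phi=\langle g',g'\rangle+Q(f_0)-2\re(\xi')^*\eta.
\]
Hence $\nu_-(\Phi)=\kappa+\nu_-(Q|_\cL)+c$.
\end{proof}

\begin{lem}\label{invariant}
Let $\cO$ be a closed, possibly degenerate, subspace of a Pontryagin space. Let $R$ be a bounded injective operator on $\cO$ with $\langle Rx,Rx\rangle\le\langle x,x\rangle$ for all $x$. Then $R$ has an invariant nonpositive subspace of dimension $d=\nu_\le(\cO)$.
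\end{lem}

\begin{proof}
If $\cO$ is nonpositive, take $\cO$ itself. Otherwise the positive part in a fundamental decomposition of $\cO/\cO_0$ is nonzero. The $d$-dimensional nonpositive subspaces $L$ of $\cO$ are the preimages of the graphs of the contractions from the negative part to the positive part. Hence their intersection is $\cO_0$. If $L$ is one of them, so is $RL$. Therefore, by injectivity,
\[
\cO_0\subseteq\bigcap_LRL=R\cO_0,
\]
and equality holds because $\dim\cO_0<\infty$. Now apply (P3) to the operator induced by $R$ in $\cO/\cO_0$, and take the preimage in $\cO$.
\end{proof}

\subsection{The spaces $\sD(s)$ and $\cK(s)$}

For $s\in\cS_\kappa^{\ptq}$ put
\[
E_s(\lam)=\begin{cases}\begin{bmatrix}I_p&-s(\lam)\end{bmatrix},&|\lam|<1,\\[3pt]
\begin{bmatrix}-s^\#(\lam)&I_q\end{bmatrix},&|\lam|>1,\end{cases}
\qquad
\mathsf D^s_\om(\lam)=\frac{E_s(\lam)JE_s(\om)^*}{\rho_\om(\lam)},
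\]
where the kernel is defined by continuity when $\lam\bar\om=1$. Its restriction to $\DD$ is $\mathsf\Lambda^s$. Let $\sD(s)$ be the space of functions $g=\col(g^+,g^-)$ on $\TT$ such that $b_\ell g^+\in H_2^p$, $b_r^*g^-\in(H_2^q)^\perp$, and $g=\Delta_sf$ for a measurable $f$ with $f^*\Delta_sf\in L_1$. Its inner product is given by
\[
\langle g,g\rangle_{\sD(s)}=\int_\TT f^*\Delta_sf\,d\sigma+\langle\Gamma g,g\rangle_{st}.
\]

\begin{thm}[{\cite[Lemma 2.21 and Theorem 2.23]{DD09}}]\label{model}
The kernel $\mathsf D^s$ has $\kappa$ negative squares. The elements of its reproducing kernel space $\widehat\sD(s)$ are of bounded type on both sides of $\TT$. The map that takes such an element to the pair of its inner and outer boundary values is unitary from $\widehat\sD(s)$ onto $\sD(s)$.
\end{thm}

We also need the following form of the difference quotient inequality.

\begin{lem}\label{dq}
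Let $s$ be a generalized Schur function and let $a,c$ be meromorphic vector functions in $\DD$, all three holomorphic at $0$. If $g=a-sc\in\cK(s)$, then $g_1=R_0a-sR_0c\in\cK(s)$ and
\[
\langle g_1,g_1\rangle_{\cK(s)}+\|a(0)\|^2\le\langle g,g\rangle_{\cK(s)}+\|c(0)\|^2.
\]
Equality holds if $s$ is square and unitary a.e.\ on $\TT$.
\end{lem}

\begin{proof}
By \cite[Theorem 2.2.1]{ADRS}, the operator
\[
V:(g,u)\mapsto\big(R_0g+(R_0s)u,\ g(0)+s(0)u\big)
\]
is a coisometry from $\cK(s)\oplus\CC^q$ to $\cK(s)\oplus\CC^p$. These spaces have the same negative index, so $\ker V$ is a Hilbert space and $V$ is a contraction. Since $V(g,c(0))=(g_1,a(0))$, the inequality follows.

If $V(g,u)=0$, then $g=-su$. When $s$ is unitary on $\TT$, every $g\in\cK(s)$ satisfies $b_r^*s^*g\in(H_2^q)^\perp$ \cite[Theorem 2.14]{DD09}. Thus $b_r(0)^*u=0$, and $u=0$ by \eqref{poles}. In this case $V$ is injective, hence unitary.
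\end{proof}

\section{The space $\cK(W)$ and the range of $T_W$}\label{S3}

\subsection{The Potapov--Ginzburg transform}

We recall some facts from \cite{AD86} and \cite{DD09}. If $W\in\cU_{\kappa_1}(J)$, then $\det w_{22}\not\equiv0$, and
\begin{equation}\label{PG}
S=\begin{bmatrix}w_{11}&w_{12}\\0&I_q\end{bmatrix}
\begin{bmatrix}I_p&0\\w_{21}&w_{22}\end{bmatrix}^{-1}
\end{equation}
belongs to $\cS_{\kappa_1}^{m\times m}$ and is unitary a.e.\ on $\TT$. Its lower left block is the mvf $s_{21}$ of \eqref{YF}. With $P_1=\diag(I_p,0)$, $P_2=\diag(0,I_q)$ and $L=P_1-SP_2$, one has $\det L\not\equiv0$ and
\begin{equation}\label{LW}
LW=SP_1-P_2,\qquad
L(\lam)\mathsf K_\om^W(\lam)L(\om)^*=\frac{I_m-S(\lam)S(\om)^*}{\rho_\om(\lam)}.
\end{equation}

Extend $W$ and $S$ to $|\lam|>1$ by $W=J(W^\#)^{-1}J$ and $S=(S^\#)^{-1}$. The extensions are of bounded type and have the original boundary values, so \eqref{LW} persists. Let $M=I_m$ in $\DD$ and $M=-S^\#$ outside $\overline\DD$. By \eqref{LW},
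\[
\mathsf D^S_\om(\lam)=(ML)(\lam)\,\mathsf K^W_\om(\lam)\,(ML)(\om)^*.
\]
Thus the extended kernel $\mathsf K^W$ has $\kappa_1$ negative squares, and $f\mapsto MLf$ maps its space unitarily onto $\widehat\sD(S)$. Every $g\in\sD(S)$ satisfies $g^-=-S^*g^+$. It follows that each $f$ in the extended space is of bounded type on both sides of $\TT$, \emph{with the same boundary values from both sides}. In particular, $f$ is determined by its restriction to $\DD$, and we identify the extended space with $\cK(W)$.

\subsection{Admissibility}

The next lemma is essentially contained in \cite[Section 3]{DD09}. We include its short proof.

\begin{lem}\label{adm}
\begin{enumerate}
\item[\rm(1)] Let $E$ be a meromorphic $p\times m$ mvf in $\DD$ of generic rank $p$, and suppose that $E(\lam)JE(\om)^*/\rho_\om(\lam)$ has $k<\infty$ negative squares. Then $E=\varphi E_\eps$, where $\det\varphi\not\equiv0$ and $\eps\in\cS_k^{\ptq}$.
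\item[\rm(2)] Two generalized Schur functions $s$ and $\eps$ satisfy $s=T_W[\eps]$ if and only if $E_sW=\Psi E_\eps$ in $\DD$ for a meromorphic $\Psi$ with $\det\Psi\not\equiv0$. An identity of the same form then holds for $|\lam|>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $E=[\varphi\ \ \psi]$. If $\det\varphi\equiv0$, choose $k+1$ distinct points $\om_j$ at which $E$ is holomorphic and has rank $p$, and nonzero vectors $u_j\in\ker\varphi(\om_j)^*$. Then $v_j=\psi(\om_j)^*u_j\ne0$, and the corresponding Gram matrix $[-v_i^*v_j/\rho_{\om_j}(\om_i)]$ is negative definite. This is impossible. So $\det\varphi\not\equiv0$, and we take $\eps=-\varphi^{-1}\psi$.

(2) The mvf's $E_sW$ and $W\col(\eps,I_q)$ have generic ranks $p$ and $q$. Hence both assertions are equivalent to $E_sW\col(\eps,I_q)=0$, that is, to
\[
W\col(\eps,I_q)=\col(s,I_q)\,G,\qquad \det G\not\equiv0.
\]
Applying $\#$ and using $W^\#=JW^{-1}J$, we get $E_sW=(G^\#)^{-1}E_\eps$ for $|\lam|>1$.
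\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

We apply Lemma \ref{index} with $\cK_1=\cK(W)$, $\cK=\widehat\sD(s)$, and $\cN$ the span of the pairs
\[
\big(\mathsf K^W_\om E_s(\om)^*u,\ \mathsf D^s_\om u\big),
\]
where $\om$ runs over both sides of $\TT$. Condition \eqref{adj} means that $Tf=E_sf$. Thus $\cL=\{f\in\cK(W):E_sf\in\widehat\sD(s)\}$.

For $f\in\cK(W)$ the function $E_sf$ is of bounded type on both sides of $\TT$. It is therefore determined by its pair of boundary values, which is $\Delta_sf$. By Theorem \ref{model}, $f\in\cL$ if and only if $\Delta_sf\in\sD(s)$. Hence $\cL=\cL_s$ and $Q=Q_s$, and the lemma gives
\begin{equation}\label{nn}
\codim\cL_s+\nu_-(Q_s)=\kappa_1+n-\kappa,
\end{equation}
where $n$ is the number of negative squares of the kernel
\begin{equation}\label{diff}
\mathsf D^s_\om(\lam)-E_s(\lam)\mathsf K^W_\om(\lam)E_s(\om)^*
=\frac{(E_sW)(\lam)\,J\,(E_sW)(\om)^*}{\rho_\om(\lam)}.
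\end{equation}

If $s=T_W[\eps]$ for a generalized Schur function $\eps$, then \eqref{diff} equals $\Psi(\lam)\mathsf D^\eps_\om(\lam)\Psi(\om)^*$ by Lemma \ref{adm}(2). So $n=\kappa(\eps)$ by Theorem \ref{model}. Conversely, let $n<\infty$. Then Lemma \ref{adm}, applied to the restriction of \eqref{diff} to $\DD$, shows that $s=T_W[\eps]$ for some generalized Schur function $\eps$, and again $\kappa(\eps)=n$. Therefore $s\in T_W[\cS_{\kappa_2}^{\ptq}]$ if and only if $n=\kappa_2$. By \eqref{nn}, this is \eqref{eqA}. \qed

\section{The index formula}\label{S4}

\subsection{An argument principle with boundary terms}

The parametrization in \cite{DD09} uses the Rouch\'e theorem of Kre\u{\i}n and Langer \cite{KL81} in a form that gives only an inequality when $F^{-1}$ is not integrable. It is known from the theory of generalized Nevanlinna functions that missing zeros reappear on the boundary as generalized zeros of nonpositive type; see \cite{KL81}, \cite{L86} and, for Jordan chains, \cite{BL}. We need a version of this principle in which the multiplicities are given by the explicit forms \eqref{qt}, and we prove it directly. The idea of following the zeros of a perturbed function also goes back to \cite{KL81}.

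\begin{thm}\label{arg}
Let $F=I_q-b^{-1}g$, where $b$ is a scalar finite Blaschke product, $g\in\cS_0^{q\times q}$ and $\det F\not\equiv0$. Define $\cR_t$, $\gq_t$ and $\delta_t$ as in \eqref{qt} and \eqref{dbd}. Then:
\begin{enumerate}
\item[\rm(1)] $\det F$ has finitely many zeros in $\DD$, and
\[
\sum_{\alpha\in\DD}o_\alpha(F)+\sum_{t\in\TT}\delta_t=0.
\]
\item[\rm(2)] The limit \eqref{CJ} exists in $(-\infty,+\infty]$, and $\delta_t>0$ if and only if it is nonpositive for some $u\ne0$.
\item[\rm(3)] The elements of $\cR_t$ have poles of order at most $2\delta_t+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\varphi=bF=bI_q-g$ and $k=q\deg b$, and let $N\le\infty$ be the number of zeros of $\det\varphi$ in $\DD$. Assertion (1) means that
\begin{equation}\label{count}
N+\sum_{t\in\TT}\delta_t=k.
\end{equation}
Since $I_q-F$ is contractive on $\TT$,
\begin{equation}\label{acc}
F^*F\le F+F^*\quad\text{and}\quad FF^*\le F+F^*\quad\text{a.e.\ on }\TT.
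\end{equation}
In particular, $Fx$ and $F^*x$ belong to $L_2^q$ for $x\in\cR_t$.

Fix $r<1$ so that the zeros of $b$ lie in $|\lam|<r$. Let $\cR$ be the space of rational $\CC^q$-valued functions that vanish at infinity and have all their poles in $\overline\DD$. For $y\in\cR$ the function $y^\#$ is holomorphic in $\DD$ and vanishes at $0$. Whenever the integrals make sense, put
\begin{gather*}
\beta(x,y)=\int_\TT(y^\#Fx)(r\mu)\,d\sigma(\mu),\\
\gq(x,y)=\int_\TT y^*(F+F^*)x\,d\sigma-\beta(x,y)-\overline{\beta(y,x)}.
\end{gather*}
Thus $\gq_t(x)=\gq(x,x)$ on $\cR_t$. For $x,y\in\cR$ we have
\begin{equation}\label{obs}
\beta(x,y)=\int_\TT y^*Fx\,d\sigma
\quad\text{if $\varphi x$ is holomorphic in $\DD$ and $y^*Fx\in L_1$.}
\end{equation}
Indeed, $y^\#\varphi x$ is then an $H_\infty$ function divided by a polynomial whose zeros lie on $\TT$, and it is integrable on $\TT$. By Smirnov's theorem it belongs to $H_1$. Since $1/b$ is holomorphic in $r\le|\lam|\le1$, \eqref{obs} follows from Cauchy's theorem.

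\smallskip
\emph{Step 1: the left side of \eqref{count} is at most $k$.}
Let $X_0$ be the space of those $x\in\cR$ that have no poles on $\TT$ and for which $\varphi x$ is holomorphic in $\DD$. By Subsection \ref{mult}, $\dim X_0=N$. Let $t_1,\dots,t_l$ be distinct points of $\TT$, and let $X_j\subseteq\cR_{t_j}$ be $\gq_{t_j}$-nonpositive subspaces. The sum $X=X_0+X_1+\dots+X_l$ is direct. By \eqref{acc} and Smirnov's theorem, $Fx\in b^{-1}H_2^q$ for $x\in X$. Since $\dim(b^{-1}H_2^q/H_2^q)=k$, it suffices to show that $x\in X$ and $Fx\in H_2^q$ imply $x=0$.

Write $x=\sum x_j$ with $x_j\in X_j$. If $i\ne j$ or $i=j=0$, then near each point of $\TT$ one of $x_i$, $x_j$ is bounded. Hence $x_i^*Fx_j\in L_2$ by \eqref{acc}, and $\gq(x_i,x_j)=0$ by \eqref{obs}. Therefore
\[
\gq(x,x)=\sum_{j\ge1}\gq_{t_j}(x_j)\le0.
\]
On the other hand, $x^\#Fx$ is holomorphic in $\DD$ and vanishes at $0$, so $\beta(x,x)=0$. Now \eqref{acc} gives $\|Fx\|_{st}^2\le\gq(x,x)\le0$. Thus $Fx=0$, and $x=0$.

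\smallskip
\emph{Step 2: the left side of \eqref{count} is at least $k$.}
For $0<c<1$ we have $|b|>c$ near $\TT$. So, by homotopy and the ordinary argument principle, $\det(bI_q-cg)$ has exactly $k$ zeros in $\DD$. Choose $c_n\uparrow1$ so that these zeros, suitably numbered, converge in $\overline\DD$, and put $\varphi_n=bI_q-c_ng$. By Hurwitz's theorem exactly $N$ of the limits lie in $\DD$. If $k_t$ of them are equal to $t\in\TT$, then $N+\sum k_t=k$. It suffices to show that $\delta_t\ge k_t$.

Suppose that $k_t>0$. Let $\pi_n$ be the monic polynomial whose roots are the $k_t$ zeros that tend to $t$. Let $X^{(n)}$ be the space of those $x\in\cR$ whose poles are among these roots and for which $\varphi_nx$ is holomorphic in $\DD$. For large $n$ the roots lie in $r<|\lam|<1$ and differ from the remaining zeros, so $\dim X^{(n)}=k_t$. We have
\[
F=(c_nb)^{-1}\varphi_n-(c_n^{-1}-1)I_q.
\]
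If $x\in X^{(n)}$, then $b^{-1}x^\#\varphi_nx$ has the same mean over $\TT$ and over $r\TT$, while $x^\#x$ has mean zero over $r\TT$. Hence
\begin{equation}\label{neg}
\gq(x,x)=-2(c_n^{-1}-1)\|x\|_{st}^2\le0\qquad(x\in X^{(n)}).
\end{equation}

The spaces $\pi_nX^{(n)}$ are $k_t$-dimensional subspaces of the fixed space of vector polynomials of degree less than $k_t$. Along a subsequence they converge to a subspace $\mathcal P$ of dimension $k_t$. Each $x\in(\lam-t)^{-k_t}\mathcal P$ is thus a limit of functions $x_n\in X^{(n)}$, locally uniformly on the Riemann sphere with $t$ removed. Then $\beta(x_n,x_n)\to\beta(x,x)$. By \eqref{neg} and Fatou's lemma, $x\in\cR_t$ and $\gq_t(x)\le0$. So $\delta_t\ge k_t$. Together with Step 1, this proves \eqref{count} and shows that $\delta_t=k_t$.

\smallskip
\emph{Step 3: proof of {\rm(2)}.}
Let $x_\om=(\lam-\om)^{-1}u$. For $r<|\om|<1$ the residue theorem gives
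\[
\gq(x_\om,x_\om)=\frac{2\re u^*F(\om)u}{1-|\om|^2}.
\]
Take $\om=\tau t$ and let $\tau\uparrow1$. Then $\beta(x_\om,x_\om)\to\beta(x_t,x_t)$, and for $\mu\in\TT$
\[
\frac{\tau}{|\mu-\tau t|^2}=\frac1{|\mu-t|^2+(1-\tau)^2/\tau}
\]
increases to $|\mu-t|^{-2}$. By monotone convergence, the limit \eqref{CJ} equals $\gq_t(x_t)$ if $x_t\in\cR_t$, and $+\infty$ otherwise. If it is nonpositive for some $u\ne0$, then $\delta_t>0$.

Conversely, let $\delta_t=k_t>0$. Choose roots $\om_n$ of $\pi_n$ and unit vectors $u_n\in\ker\varphi_n(\om_n)$; we may assume that $u_n\to u$. Since $(\lam-\om_n)^{-1}u_n\in X^{(n)}$, the limiting argument of Step 2 gives $x_t\in\cR_t$ and $\gq_t(x_t)\le0$ for this $u$.

\smallskip
\emph{Step 4: proof of {\rm(3)}.}
Let $x\in\cR_t$ have a pole of order $n$, and put $l=\lceil n/2\rceil$. As $a$ runs over the scalar polynomials, the principal parts $y$ of $a(\lam)(\lam-t)^lx(\lam)$ fill a subspace of $\cR_t$ of dimension $n-l$. Since $Fx,F^*x\in L_2^q$ and $(\lam-t)^{2l}x$ is bounded on $\TT$, we have $y^*Fy\in L_2$. So $\gq_t(y)=0$ by \eqref{obs}. Hence $\lfloor n/2\rfloor\le\delta_t$.
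\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $s=T_W[\eps]$ and $\alpha\in\DD$. The lower block of $Y$ is $w_{22}F\theta_r$, so
\[
Y=\col(s,I_q)\,w_{22}F\theta_r.
\]
By \eqref{ord} and \eqref{poles},
\begin{equation}\label{o1}
o_\alpha(Y)=-M_\pi(s,\alpha)+o_\alpha(w_{22})+o_\alpha(F)+M_\pi(\eps,\alpha).
\end{equation}
By \eqref{PG}, the mvf
\[
\begin{bmatrix}S\\I_m\end{bmatrix}\begin{bmatrix}I_p&0\\w_{21}&w_{22}\end{bmatrix}
\]
differs from $\col(W,I_m)$ only by a permutation of rows. Hence \eqref{ord} also gives
\begin{equation}\label{o2}
o_\alpha(w_{22})=M_\pi(S,\alpha)-M_\pi(W,\alpha).
\end{equation}
Since $\delta_\alpha=M_\pi(W,\alpha)+o_\alpha(Y)$, it follows from \eqref{o1} and \eqref{o2} that
\begin{equation}\label{local}
\delta_\alpha=M_\pi(S,\alpha)+M_\pi(\eps,\alpha)-M_\pi(s,\alpha)+o_\alpha(F).
\end{equation}

Each of $S$ and $\eps$ becomes a Schur function after multiplication by a suitable scalar finite Blaschke product. Moreover, $\det F\not\equiv0$, because $w_{22}F=w_{21}\eps+w_{22}$. So Theorem \ref{arg} applies to $F$. Each term on the right of \eqref{local} vanishes for all but finitely many $\alpha$. Summing over $\alpha$, and using \eqref{poles} and Theorem \ref{arg}(1), we obtain
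\[
\sum_{\alpha\in\DD}\delta_\alpha=\kappa_1+\kappa_2-\kappa(s)-\sum_{t\in\TT}\delta_t,
\]
which is \eqref{eqB}.

Finally, $M_\pi(Y,\alpha)\le M_\pi(W,\alpha)$, since $\col(\eps_r,\theta_r)$ is holomorphic. Thus $\delta_\alpha\ge0$, and all the $\delta_\alpha$ vanish exactly when (1) holds. By Theorem \ref{arg}(2), all the $\delta_t$ vanish exactly when (2) holds. \qed

\begin{remark}
Under the hypotheses \eqref{hyp}, $\det F$ has as many zeros as poles in $\DD$ \cite[Section 4]{DD09}. All the $\delta_t$ then vanish. In that case condition (1) of Theorem \ref{thmB} is therefore equivalent to the two coprimeness conditions of \cite[Theorem 1.2]{DD09}.
\end{remark}

\begin{example}\label{ex1}
Let $p=q=1$ and
\[
W(\lam)=\frac1{1-\lam}\begin{bmatrix}2&-1-\lam\\1+\lam&-2\lam\end{bmatrix},\qquad
\mathsf K^W_\om(\lam)=\frac{-2}{(1-\lam)(1-\bar\om)}\begin{bmatrix}1&1\\1&1\end{bmatrix}.
\]
Here $\kappa_1=1$ and $s_{21}=(1+\lam)/(2\lam)$, so $W\in\cU_1^\circ(J)$. Since $W^{\pm1}$ are holomorphic in $\DD$, condition (1) holds for every parameter. For the Schur functions $\eps=1-d(1-\lam)$, $0\le d\le1$, one finds
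\[
F=-\frac{(1-\lam)(1-d-d\lam)}{2\lam},\qquad T_W[\eps]=\frac{1-2d}{1-d-d\lam}.
\]
The function $F^{-1}$ is never integrable on $\TT$. At $t=1$ the limit \eqref{CJ} with $u=1$ is $d-\frac12$, and at all other points it is $+\infty$. Accordingly, $T_W[\eps]$ has index $1$ for $d>\frac12$ and index $0$ for $d\le\frac12$.
\end{example}

\section{The extreme values of the index}\label{S5}

\subsection{Proof of \eqref{max}}

Write $W=U\diag\big((\lam-\alpha)^{e_j}\big)V$ near $\alpha$, as in \eqref{SM}. Inspection of the maximal minors of $U^{-1}Y$ shows that $o_\alpha(Y)\ge e_1+\dots+e_q$, that is,
\begin{equation}\label{low}
\delta_\alpha\ge\sum_{j\le q}e_j^++\sum_{j>q}e_j^-.
\end{equation}
Equality holds if the first $q$ rows of $V(\alpha)\col(\eps_r(\alpha),\theta_r(\alpha))$ are independent. By \eqref{eqB} and \eqref{low}, $\delta(W)$ is finite and $\kappa(T_W[\eps])\le\kappa_1+\kappa(\eps)-\delta(W)$.

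Let $\Sigma$ be the countable set of poles of $W$ and $W^{-1}$ in $\DD$. Off $\Sigma$ both sides of \eqref{low} vanish. Choose a scalar Blaschke product $\vartheta$ of degree $k$ with no zeros in $\Sigma$, and put $\theta=\diag(\vartheta,1,\dots,1)$. Let $Z$ be a constant $\ptq$ matrix with $\|Z\|<1$ and nonzero first column. Then $\eps=Z\theta^{-1}$ is a right Kre\u{\i}n--Langer factorization, and $\kappa(\eps)=k$. Since $F+F^*\ge2(1-\|Z\|)I_q$ on $\TT$, all the spaces $\cR_t$ are zero.

For $\alpha\in\Sigma$ let $[V_1\ \ V_2]$ denote the first $q$ rows of $V(\alpha)$. This matrix has rank $q$, so $V_1Z_1+V_2Z_2$ is invertible for some $Z_1$ and some invertible $Z_2$. Hence the polynomial $Z\mapsto\det(V_1Z+V_2\theta(\alpha))$ does not vanish at $Z_1Z_2^{-1}\theta(\alpha)$, and its zero set has measure zero. For almost every $Z$, therefore, equality holds in \eqref{low} at all $\alpha\in\Sigma$. For such $Z$, \eqref{eqB} gives $\kappa(T_W[\eps])=\kappa_1+k-\delta(W)$. \qed

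\subsection{The space $\cX(W)$}

From now on all functions are considered in $\DD$ only. The space $\cX=\cX(W)$ has negative index $\kappa_1$ and reproducing kernel
\[
\mathsf N_\om(\lam)=\frac{W(\lam)^{-1}JW(\om)^{-*}-J}{\rho_\om(\lam)}.
\]
If $E=\varphi E_\eps$ with $\det\varphi\not\equiv0$, and $s=T_W[\eps]$, then $EW^{-1}=\varphi\Psi^{-1}E_s$ by Lemma \ref{adm}(2). Hence $\kappa(s)$ is the number of negative squares of the kernel
\begin{equation}\label{sum}
E(\lam)\mathsf N_\om(\lam)E(\om)^*+\frac{E(\lam)JE(\om)^*}{\rho_\om(\lam)}.
\end{equation}

The elements of $\cX$ are holomorphic in $\DD\setminus\Sigma$. For $\alpha,\om\in\DD\setminus\Sigma$ the operator $I-(\om-\alpha)R_\alpha$ is injective on such functions, and
\begin{equation}\label{res}
y=x-(\om-\alpha)R_\alpha x\quad\Longrightarrow\quad y(\om)=x(\alpha),\quad R_\om y=R_\alpha x.
\end{equation}
This shows that resolvent invariance does not depend on the point $\alpha$.

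If $\phi(\lam)=(\lam+\alpha)/(1+\bar\alpha\lam)$, then the map
\[
x\mapsto\frac{\sqrt{1-|\alpha|^2}}{1+\bar\alpha\lam}\,x\circ\phi
\]
is unitary from $\cX(W)$ onto $\cX(W\circ\phi)$, and it carries $(1-|\alpha|^2)R_\alpha-\bar\alpha I$ to $R_0$. Composition with $\phi$ preserves all indices. In proving \eqref{min} we may therefore assume that $W^{\pm1}$, $S$ and any one given parameter are holomorphic at $0$.

The following is the de Branges identity for $\cX$; cf.\ \cite{AD86}.

\begin{lem}\label{dB}
If $W^{\pm1}$ and $S$ are holomorphic at $0$, then $R_0$ maps $\cX$ injectively into itself, and
\begin{equation}\label{dBid}
[R_0x,R_0y]=[x,y]+y(0)^*Jx(0)\qquad(x,y\in\cX).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{LW}, the map $x\mapsto P_2x-SP_1x$ is unitary from $\cX$ onto $\cK(S)$. Invariance and \eqref{dBid} follow from Lemma \ref{dq}, with $a=P_2x$ and $c=P_1x$, and polarization. If $R_0x=0$, then $x$ is a constant $v$, and \eqref{dBid} gives
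\[
v=-\mathsf N_0(\lam)Jv=v-W(\lam)^{-1}JW(0)^{-*}Jv.
\]
Hence $v=0$.
\end{proof}

\subsection{Proof of \eqref{min}}

The first half of the proof uses overlapping spaces, as in \cite{dB88} and \cite[Section 1.5]{ADRS}. The second adapts the method of extending an isometry, or a neutral subspace, from \cite{KKhYu} and \cite{BH83}.

\smallskip
\emph{From a parameter to a subspace.}
Let $\kappa(\eps)\le k$ and $s=T_W[\eps]$. In the Pontryagin space $\cX\oplus\cK(\eps)$ let $\cN$ be the span of the pairs $(\mathsf N_\om E_\eps(\om)^*u,\ \mathsf\Lambda^\eps_\om u)$. Their Gram kernel is \eqref{sum} with $E=E_\eps$, so $\nu_-(\cN)=\kappa(s)$. Furthermore,
\[
\cO:=\cN^\perp=\{(x,-E_\eps x):\ x\in\cX,\ E_\eps x\in\cK(\eps)\},
\]
and (P1) gives $\nu_\le(\cO)=\kappa_1+\kappa(\eps)-\kappa(s)$.

If $(x,-E_\eps x)\in\cO$, then Lemma \ref{dq} shows that $E_\eps R_0x\in\cK(\eps)$ and
\[
\langle E_\eps R_0x,E_\eps R_0x\rangle_{\cK(\eps)}\le\langle E_\eps x,E_\eps x\rangle_{\cK(\eps)}-x(0)^*Jx(0).
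\]
Adding \eqref{dBid}, we see that $(x,-E_\eps x)\mapsto(R_0x,-E_\eps R_0x)$ is a contraction of $\cO$. It is injective by Lemma \ref{dB} and bounded by the closed graph theorem. By Lemma \ref{invariant} it has an invariant nonpositive subspace of dimension $\nu_\le(\cO)$.

The first components of that subspace form a resolvent invariant space $X$ of the same dimension. On $X$ we have $\langle E_\eps x,E_\eps x\rangle_{\cK(\eps)}\le-[x,x]$. Therefore $\nu_+(X)\le\kappa(\eps)\le k$, and
\[
\kappa(s)=\kappa_1+\kappa(\eps)-\dim X\ge\kappa_1+\nu_+(X)-\dim X=\kappa_1-\nu_\le(X).
\]

\smallskip
\emph{From a subspace to a parameter.}
Let $X$ be finite dimensional and resolvent invariant, with $\nu_+(X)\le k$. Put $X'=X/(X\cap X^\perp)$ and $n=\dim X'$. Equip $X'\times X'\times\CC^m$ with the form
\[
\{(\xi,\xi',v),(\eta,\eta',w)\}=[\xi,\eta]-[\xi',\eta']+w^*Jv,
\]
which has $n+p$ positive and $n+q$ negative squares. By \eqref{dBid}, the classes of the triples $(x,R_0x,x(0))$, $x\in X$, form a neutral subspace. Extend it to a maximal nonnegative subspace $\cM$. Then $\cM$ has codimension $n+q$, and by the Cauchy--Schwarz inequality it is orthogonal to all these triples.

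The condition
\begin{equation}\label{pencil}
(\eta,\ \bar\om\eta,\ -Je)\in\cM
\end{equation}
is a system of $n+q$ homogeneous linear equations for the $n+m$ unknowns $(\eta,e)\in X'\times\CC^m$, with coefficients polynomial in $\bar\om$. It has $p$ solutions that are polynomial in $\bar\om$ and independent for all but finitely many $\om$. Write their linear combinations as
\[
\eta=\eta_\om u,\qquad e=E(\om)^*u\qquad(u\in\CC^p),
\]
where $E$ is a $p\times m$ matrix polynomial. The orthogonality noted above gives $[x-\om R_0x,\eta_\om u]=u^*E(\om)x(0)$ for $x\in X$. By \eqref{res}, this means that
\begin{equation}\label{repr}
[y,\eta_\om u]=u^*E(\om)y(\om)\qquad(y\in X,\ \om\in\DD\setminus\Sigma).
\end{equation}
In particular, $E(\om)^*u=0$ forces $\eta_\om u=0$ in $X'$. Thus $E$ has generic rank $p$.

The Gram kernel of the vectors \eqref{pencil} is nonnegative, and so is its product with $1/\rho_\om(\lam)$. This product is the kernel $\Pi$ given by
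\begin{equation}\label{Pi}
v^*\Pi_\om(\lam)u=[\eta_\om u,\eta_\lam v]+\frac{v^*E(\lam)JE(\om)^*u}{\rho_\om(\lam)}.
\end{equation}
Hence the last term in \eqref{Pi} has at most $\nu_+(X)$ negative squares. By Lemma \ref{adm}(1), $E=\varphi E_\eps$ for a rational $\eps$ with $\kappa(\eps)\le k$.

Regard $\eta_\om u$ as an element of $X$ by means of a linear section of the quotient map, and put
\[
z_\om u=\mathsf N_\om E(\om)^*u-\eta_\om u.
\]
By \eqref{repr}, $z_\om u\in X^\perp$. Consequently,
\[
v^*E(\lam)\mathsf N_\om(\lam)E(\om)^*u=[z_\om u,z_\lam v]+[\eta_\om u,\eta_\lam v].
\]
In view of \eqref{Pi}, the kernel \eqref{sum} is the sum of $\Pi$ and the Gram kernel of the vectors $z_\om u$. Therefore, by (P1),
\[
\kappa(T_W[\eps])\le\nu_-(X^\perp)=\kappa_1-\nu_\le(X).
\]
The two halves together prove \eqref{min} and show that the minimum is attained at a rational parameter. This completes the proof of Theorem \ref{thmC}. \qed

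\begin{corollary}\label{cor}
Let $W\in\cU_{\kappa_1}(J)$. Then:
\begin{enumerate}
\item[\rm(1)] For any $\kappa_2$, the set $T_W[\cS_{\kappa_2}^{\ptq}]\cap\cS_{\kappa_1+\kappa_2}^{\ptq}$ is nonempty if and only if $e_q(\alpha)\le0\le e_{q+1}(\alpha)$ for every $\alpha\in\DD$.
\item[\rm(2)] $T_W[\cS_0^{\ptq}]\subseteq\cS_{\kappa_1}^{\ptq}$ if and only if $\langle f,f\rangle_{\cK(W)}>0$ for every nonzero $f\in\cK(W)$ of the form
\[
f(\lam)=\frac{W(\lam)v}{a+b\lam},\qquad v\in\CC^m,\quad (a,b)\in\CC^2\setminus\{0\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{max} and its proof, the set in (1) is nonempty if and only if $\delta(W)=0$, which is the stated condition. By \eqref{min} with $k=0$, the inclusion in (2) fails if and only if $\cX(W)$ has a nonzero nonpositive resolvent invariant subspace. Such a subspace contains an eigenvector of $R_\alpha$, and the eigenvectors of $R_\alpha$ in $\cX(W)$ are exactly its nonzero elements of the form $v/(a+b\lam)$.
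\end{proof}

\begin{example}
Let $W=\diag(\lam^{-1}I_p,I_q)$. Then $\kappa_1=p$, $s_{21}=0$, $T_W[\eps]=\eps/\lam$ and $\delta(W)=(p-q)^+$. If $p>q$, the inequality \eqref{basic} is strict for every parameter. The set characterized in \cite[Theorem 1.1]{DD09} is then empty for every $\kappa_2$, whereas Theorems \ref{thmA} and \ref{thmB} apply to the whole range.
\end{example}

\end{document}
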